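\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def\e{\epsilon}
\def\p{\partial}
\newcommand\R{{\mathbb R}}
\newcommand\C{{\mathbb C}}
\newcommand\Z{{\mathbb Z}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Sets modelled on Lipschitz graphs]
{Lagrangian mean curvature flow for sets modelled on Lipschitz graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 Mathematics Subject Classification. Primary 53E10, 53D12.}

\begin{abstract}
We construct smooth Lagrangian mean curvature flows from weakly Lagrangian sets which, at each point and scale, are Hausdorff close to a rotated Lipschitz graph whose flow satisfies the scale invariant estimates. In particular, the longtime existence theorem of Chau, Chen and Yuan for $|D^2u_0|\le 1+\eta$ extends to $u_0=v+w$, where $|D^2v|\le1$ and $Dw$ is small in the Zygmund class. For sets modelled on $1$-Lipschitz graphs the result holds in every codimension with no Lagrangian condition, and every weak solution is contained in the smooth one.
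\end{abstract}

\maketitle

\section{Introduction}

Write $z=x+iy$ for the points of $\C^n$, let $\omega(z,z')=x\cdot y'-y\cdot x'$, and let $\Theta(X)=\sum_j\arctan\lambda_j(X)$ for a symmetric matrix $X$. Up to tangential motion, the mean curvature flow of the entire Lagrangian graphs $\{x+iDu(x,t)\}$ is the equation
\begin{equation}\label{PDE}
\frac{\p u}{\p t}=\Theta(D^2u),\qquad u(x,0)=u_0(x).
\end{equation}
Chau, Chen and Yuan \cite{CCY} found a dimensional constant $\eta>0$ such that every $u_0\in C^{1,1}(\R^n)$ with $|D^2u_0|\le1+\eta$, in the operator norm, generates a solution which is smooth for all $t>0$ and satisfies
\begin{equation}\label{model}
|D^2u|\le K,\qquad |D^3u|\le K/\sqrt t
\end{equation}
with $K=K(n)$. We show that the initial set only has to resemble such a graph, in the Hausdorff distance, at each point and scale. Both the graph and the plane over which it is written may change with the point and the scale.

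A \emph{$K$-model} is a flow $\Gamma=\{\Gamma_t\}_{t\ge0}$ obtained by a unitary transformation from the gradient graphs of a solution of \eqref{PDE} which is continuous for $t\geq0$, smooth for $t>0$, and satisfies \eqref{model}. Let $0<R\le\infty$. A nonempty closed set $M$ is \emph{$(\eta,R)$-modelled} on a class of flows if for each $p\in M$ and $0<r<R$ the class contains a flow $\Gamma$ with
\begin{equation}\label{close}
\dist(\cdot,\Gamma_0)\le\eta r\ \text{ on }M\cap B_r(p),\qquad
\dist(\cdot,M)\le\eta r\ \text{ on }\Gamma_0\cap B_r(p).
\end{equation}
We call $M\subset\C^n$ \emph{weakly Lagrangian} with constants $K,R$ if there is a function $\beta(z,z')$, defined for $z,z'\in M$ with $|z-z'|<R$, such that
\begin{equation}\label{weakLag}
\begin{gathered}
\beta(z,z')+\beta(z',z'')=\beta(z,z''),\\
|\beta(z,z')-\tfrac12\omega(z,z')|\le K|z-z'|^2
\end{gathered}
\end{equation}
whenever the terms are defined. On a Lipschitz Lagrangian graph, $\beta$ is the integral from $z$ to $z'$ of the Liouville form $\lambda=\frac12\omega(z,dz)$. Our main theorem reads as follows.

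\begin{thm}\label{main}
For every $n$ and $K$ there is $\eta=\eta(n,K)>0$ with the following property. Let $L\subset\C^n$ be $(\eta,R)$-modelled on the $K$-models and weakly Lagrangian with constants $K,R$. Then there is a smooth mean curvature flow of properly embedded Lagrangian submanifolds $L_t$, $0<t<\eta R^2$, such that
\begin{enumerate}
\item[(i)] $L_t$ has reach (normal injectivity radius) at least $\sqrt t/C$,
\item[(ii)] its second fundamental form satisfies $|\nabla^lA|^2\le C_l/t^{l+1}$ for all $l\ge0$,
\item[(iii)] its Hausdorff distance from $L$ satisfies $d_H(L_t,L)\le C\sqrt t$.
\end{enumerate}
The constants depend only on $n$, $K$ and $l$. If $R=\infty$, the flow exists for all time.
\end{thm}

Chau, Chen and He \cite{CCH} proved \eqref{model} when $\sup|D^2u_0|<1$. After \cite{CCY}, Tsai, Tsui and Wang \cite{TTW} proved it for two-convex $C^2$ potentials with bounded Hessian. All these solutions may be used as local models, and they may be mixed. Theorem \ref{main} is not tied to the slope $1$: it applies to every class of graphs for which \eqref{model} holds uniformly. Lee and Wang \cite{LW} have recently treated smooth non-graphical Lagrangians under a different hypothesis, namely that they are almost isoclinic and asymptotically conical.

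When the models are planes, \eqref{close} is Reifenberg's flatness condition. Hershkovits \cite{H1,H2} proved existence and uniqueness of the mean curvature flow of compact Reifenberg flat sets, following the results of Wang \cite{W2} and Koch and Lamm \cite{KL} for small Lipschitz constants. Our sets need be neither flat nor rectifiable. An example is the product of a sufficiently flat von Koch curve with any $1$-Lipschitz Lagrangian graph in $\C^{n-1}$, which has Hausdorff dimension greater than $n$.

For equation \eqref{PDE} itself we obtain the following. Here $w_r$ is the mollification of $w$ at scale $r$ by a fixed smooth, even, nonnegative kernel supported in the unit ball.

\begin{thm}\label{zyg}
There is $\eta=\eta(n)>0$ such that the following holds. Let $u_0=v+w$, where $v\in C^{1,1}(\R^n)$, $w\in C^1(\R^n)$ and, for all $x,h\in\R^n$,
\begin{equation}\label{zygcond}
|D^2v|\le1,\qquad |Dw(x+h)-2Dw(x)+Dw(x-h)|\le\eta|h|.
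\end{equation}
Then \eqref{PDE} has a unique solution which is continuous for $t\ge0$ and smooth for all $t>0$. With constants depending only on $n$ and $l$,
\begin{enumerate}
\item[(i)] $|D^2u(x,t)-P|\le1+C\eta^{1/4}(1+|P|)$, where $P=D^2w_{\sqrt t}(x)$,
\item[(ii)] the graph of $Du(\cdot,t)$ satisfies $|\nabla^lA|^2\le C_l/t^{l+1}$ for all $l\ge0$,
\item[(iii)] $|Du(x,t)-Du_0(x)|\le C\sqrt t$.
\end{enumerate}
\end{thm}

\begin{rem}
If $|D^2u_0|\le1+\eta/2$, the choice $v=u_0/(1+\eta/2)$ gives back \cite[Theorem 1.1]{CCY}. Condition \eqref{zygcond} measures $w$ in $\dot B^2_{\infty,\infty}$, the weakest Besov norm with the scaling of the equation. It allows any quadratic polynomial. It also allows $w=c\eta\sum_{k\ge0}4^{-k}\cos(2^kx_1)$, for which $D^2u_0$ is bounded neither above nor below on any open set.
\end{rem}

Uniqueness in \cite{CCY} refers to solutions of \eqref{PDE}. Our last result gives uniqueness among weak solutions, which are not assumed to be graphical or Lagrangian. A \emph{weak flow} is a family of sets $W_t\subset\R^{n+m}$ whose space-time track $W$ is closed and has the following property: if a smooth function $\phi$ has a local maximum on $W\cap\{t\le t_0\}$ at a point $(z_0,t_0)$ with $t_0>0$, then
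\begin{equation}\label{weak}
\p_t\phi\ge\tr_ED^2\phi\quad\text{at $(z_0,t_0)$ for some $n$-plane $E$.}
\end{equation}
Smooth flows are weak flows, with $E$ the tangent plane. So are the space-time supports of $n$-dimensional integral Brakke flows, by a theorem of White (see \cite[Theorem A.1]{LS}). So is the level set flow of Ambrosio and Soner \cite{AS}, since the characteristic function of its complement is a viscosity supersolution of their equation.

\begin{thm}\label{codim}
There is $\eta=\eta(n,m)>0$ such that the following holds. Let $M\subset\R^{n+m}$ be nonempty and closed. Suppose that for each $p\in M$ and $0<r<R$, condition \eqref{close} holds with a set $\Gamma_0$ congruent to the graph of a $1$-Lipschitz map $\R^n\to\R^m$. Then there is a smooth mean curvature flow $M_t$, $0<t<\eta R^2$, starting from $M$ and satisfying (i)--(iii) of Theorem \ref{main}. Every weak flow with $W_0\subset M$ satisfies $W_t\subset M_t$ for $0<t<\eta R^2$.
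\end{thm}

Theorem \ref{codim} applies in particular to the graphs in Theorem \ref{zyg}, and hence to those in \cite[Theorem 1.1]{CCY}. For general $K$-models we make no uniqueness claim. The constants $\eta$ come from compactness arguments and are not explicit.

Like Hershkovits, we smooth the initial set at one scale and follow the resulting flow through all larger scales. The main new difficulty is that one set can be the initial set of two models written over different planes. The comparison principle for \eqref{PDE} does not relate their flows. We prove that they agree by following a minimax critical value of a generating function, as in Viterbo \cite{V}. The time derivative of this value is a difference of Lagrangian angles, and it is controlled by the Morse index. This last idea comes from the uniqueness theorem of Thomas and Yau \cite{TY}.

In Theorem \ref{zyg} we must also exclude vertical tangent planes, although the models can be arbitrarily steep. This is done with a two-point maximum principle for indefinite quadratic forms. The same principle replaces the avoidance principle, which fails in higher codimension, in the proof of Theorem \ref{codim}.

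In \S2 we prove the required properties of the models. Section 3 contains the construction of the flow, and \S4 the proofs of the other two theorems.

\section{Preliminaries}

All submanifolds are smooth, $n$-dimensional, nonempty and properly embedded. A submanifold $N$ has reach at least $r$ if
\begin{equation}\label{reach}
\dist(z'-z,T_zN)\le\frac{|z'-z|^2}{2r}\qquad\text{for all }z,z'\in N.
\end{equation}
This is automatic when $|z-z'|\ge2r$, and for an entire graph it follows from a bound on the second derivatives. It implies that $|A|\le C/r$ and that $N$ is a single graph of small slope in each ball of radius $cr$ centred on $N$. Thus two such submanifolds at Hausdorff distance at most $\e r$ are normal graphs over each other, with slope tending to zero with $\e$. We use the following standard facts.
\begin{enumerate}
\item[(F1)] If $N$ has reach at least $r$ and every $\nabla^lA$ is bounded, its mean curvature flow exists for a time $cr^2$, with reach at least $cr$ and with bounds on $\nabla^lA$ depending only on $r$ and the initial bounds. It is the only flow from $N$ with bounded curvature \cite{CY}, and it is Lagrangian if $N$ is \cite{Sm}.
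\item[(F2)] A flow with reach at least $r$ during $[t-r^2,t]$ has $|\nabla^lA|\le C_lr^{-l-1}$ at time $t$. Hence flows with a common lower bound on the reach subconverge smoothly and with multiplicity one.
\item[(F3)] If a Lagrangian flow consists of entire graphs for $t>0$, its potentials solve the equation in \eqref{PDE} after a function of $t$ is added. Since $|\Theta|<n\pi/2$, they extend continuously to $t=0$.
\end{enumerate}

We begin with a form of the classical relation between the Maslov index and the Lagrangian angle.

\begin{lem}\label{index}
Let $\sigma=\operatorname{diag}(\sigma_1,\dots,\sigma_n)$ with $0<\sigma_l<\pi$. For symmetric matrices $X,Y$ put
\[
H=\begin{pmatrix}-X-\cot\sigma&\csc\sigma\\ \csc\sigma&Y-\cot\sigma\end{pmatrix},
\qquad \vartheta=\Theta(Y)-\Theta(X)+\tr\sigma .
\]
If $H$ has at least $j$ nonpositive eigenvalues, then $\vartheta\le(2n-j)\pi$. If $H$ has at most $j$ negative eigenvalues, then $\vartheta\ge(n-j)\pi$.
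\end{lem}

\begin{proof}
Replacing $X,Y$ by $X-sI$, $Y+sI$ replaces $H$ by $H+sI$. By continuity it is therefore enough to prove both inequalities when $H$ is nonsingular of index $j$. The unitary matrix
\[
U=e^{-2i\arctan X}e^{i\sigma}e^{2i\arctan Y}e^{i\sigma}
\]
has determinant $e^{2i\vartheta}$. Both $\dim_\C\ker(U-I)$ and $\dim_\R\ker H$ equal the dimension of $(I+iX)\R^n\cap e^{i\sigma}(I+iY)\R^n$. As $s$ runs from $0$ to $\infty$ we have $-iU^{-1}\p_sU>0$ and $U\to e^{2i\sigma}$. So the eigenvalues of $U$ are $e^{2i\alpha_l(s)}$, with $\alpha_l$ continuous, strictly increasing and $\alpha_l(\infty)=\pi+\sigma_l$. With this normalization $\sum\alpha_l=\vartheta$. If $\alpha_l$ crosses $\pi\Z$ exactly $m_l$ times, then
\[
(1-m_l)\pi<\alpha_l(0)<(2-m_l)\pi .
\]
The total number of crossings is $\sum_{s>0}\dim\ker(H+sI)=j$. Summing over $l$ gives the lemma.
\end{proof}

\begin{prop}\label{frame}
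Two $K$-models $\Gamma,\Gamma'$ with $\Gamma_0=\Gamma'_0$ coincide.
\end{prop}

\begin{proof}
By scaling and symmetry it suffices to show $\Gamma_1\subset\Gamma_1'$. Choose coordinates so that $\Gamma_t$ is the graph of $Du(\cdot,t)$ and $\Gamma'_t$ is a unitary image of the graph of $Dv(\cdot,t)$. Every unitary matrix has the form $O_1e^{i\sigma}O_2$ with $O_1,O_2$ real orthogonal and $\sigma$ real diagonal, so we may take this matrix to be $e^{i\sigma}$. A Lipschitz graph remains one after multiplication by $e^{-i\e}$ for small $\e$. Hence, after changing $v$ and $K$, we may assume $\sin\sigma_l\ne0$, and after changing signs of coordinates, $0<\sigma_l<\pi$.

At almost every point of $\Gamma_0$ both $Du(\cdot,0)$ and $Dv(\cdot,0)$ are differentiable. Translate such a point to the origin and normalize $u(0,0)=v(0,0)=0$. Since such points are dense, it suffices to prove
\begin{equation}\label{goal}
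iDu(0,1)\in\Gamma_1'.
\end{equation}

{\bf Step 1 (generating function):} For $\mu\in\R$ and $0\le t\le1$ define a function of $w=(x,\xi,p)\in\R^{3n}$ by
\[
\Phi_{\mu,t}=v(\xi,t)-u(x,t)+\sum_l\frac{2x_l\xi_l-(x_l^2+\xi_l^2)\cos\sigma_l}{2\sin\sigma_l}-p\cdot x+\mu\chi(p),
\]
where $\chi\ge0$ is smooth and compactly supported. Put $x'+iy'=e^{i\sigma}(\xi+iDv(\xi,t))\in\Gamma_t'$. Then
\begin{equation}\label{grad}
\begin{aligned}
D_\xi\Phi&=\csc\sigma\,(x-x'),\\
D_x\Phi&=y'-Du(x,t)-p-\cot\sigma\,(x-x'),\\
D_p\Phi&=\mu D\chi(p)-x.
\end{aligned}
\end{equation}
By \eqref{model} each flow moves by at most $C\sqrt t$ in time $t$. Since $\Gamma_0=\Gamma_0'$, this gives $|y'-Du(x',t)|\le C_1\sqrt t$. Estimating $x-x'$, $p$, $x$ and $\xi$ in turn from \eqref{grad}, we get
\begin{equation}\label{PS}
|D\Phi_{\mu,t}(w)|\ge c|w|-C(\sqrt t+|\mu|).
\end{equation}
Moreover $|p|\le C_1\sqrt t$ at every critical point. We choose $\chi=|p|^2/2$ for $|p|\le C_1+1$. A critical point then has
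\begin{equation}\label{crit}
x=\mu p,\qquad x+i(Du(x,t)+p)\in\Gamma'_t.
\end{equation}
For $t=0$ the only critical point is $w=0$, and its value is $0$.

{\bf Step 2 (minimax):} The function $\Phi_{0,0}$ is $C^{1,1}$ and its gradient is differentiable at $0$. By \eqref{PS} the Hessian there is nondegenerate; let $k$ be its index. Replacing $\Phi_{0,0}$ by its Taylor polynomial in a small ball, by means of a cutoff, creates no new critical point. Morse theory therefore gives $H_k(\R^{3n},\{\Phi_{0,0}<a\};\Z_2)=\Z_2$ for $a\ll0$.

Let $f$ be locally $C^{1,1}$, with $f-\Phi_{0,0}$ bounded and $|Df|\to\infty$ at infinity. The low sublevel sets of $f$ contain no critical points and are nested with those of $\Phi_{0,0}$, so they define the same homology group. Let $c(f)$ be the infimum of $\max f$ over the relative cycles representing its generator. By the minimax principle (see \cite{Ch,V}), $c(f)$ is a critical value of $f$, and if $f$ is Morse it is the value at a critical point of index $k$. Clearly $c(f)\le c(g)+\sup(f-g)$.

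Since $\p_tu$ and $\p_tv$ are bounded, we can set $c(\mu,t)=c(\Phi_{\mu,t})$. This function is Lipschitz and nondecreasing in $\mu$, and $c(\mu,0)=0$. Call a critical point of $\Phi_{\mu,t}$, $t>0$, \emph{relevant} if its Hessian has at most $k$ negative and at least $k$ nonpositive eigenvalues.

{\bf Claim:} Let one of the parameters $\mu,t$, call it $s$, vary in a compact interval, with $t>0$ throughout. Then the mean rate of change of $c$ lies between the minimum and the maximum of $\p_s\Phi$ over the relevant critical points for these parameters.

To see this, add to $\Phi$ the term $a\cdot w$, cut off outside a large ball containing all the critical points. By Sard's and Fubini's theorems, for almost every small $a$ the perturbed function is Morse for almost every $s$. Near such an $s$ its finitely many critical points move smoothly, and its minimax value is the value at one of those of index $k$. The derivative of the minimax value is thus, for almost every $s$, the value of $\p_s\Phi$ at such a point. As $a\to0$ these points accumulate only at relevant critical points of $\Phi$, which form a compact set. The claim follows.

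{\bf Step 3 (angles):} Let $\mu\ne0$. At a critical point the $p$-block of $D^2\Phi$ is $\mu I$. Its Schur complement is the matrix $H$ of Lemma \ref{index} with $X=D^2u+\mu^{-1}I$ and $Y=D^2v$. At a relevant point, $H$ has at least $k$ nonpositive eigenvalues if $\mu>0$, and at most $k-n$ negative eigenvalues if $\mu<0$. Put $\kappa=(2n-k)\pi-\tr\sigma$. We have $\p_t\Phi=\Theta(D^2v)-\Theta(D^2u)$ and $|\Theta(X)-\Theta(D^2u)|\le n/|\mu|$. The lemma and the claim, applied on $[\e,1]$ with $\e\to0$, give
\[
c(\mu,1)\le\kappa+\frac n\mu\quad(\mu>0),\qquad
c(\mu,1)\ge\kappa-\frac n{|\mu|}\quad(\mu<0).
\]
As $c(\mu,1)$ is nondecreasing, it is identically $\kappa$. Now apply the claim in the variable $\mu$. Since $\p_\mu\Phi=|p|^2/2$ at critical points, some $\Phi_{\mu,1}$ has a critical point with $p=0$. Then \eqref{crit} gives \eqref{goal}.
\end{proof}

We turn to the two-point maximum principle. On $\R^{n+m}=\R^n\times\R^m$ put
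\[
S(z)=|x|^2-|y|^2,\qquad \psi(z,t)=(1+|x|^2+(2n+4)t)^2 .
\]
We use the same letter for a quadratic form, its bilinear form and its matrix. A direct computation gives $\p_t\psi\ge\tr_ED^2\psi$ for every $n$-plane $E$. The same holds for the function $\hat\psi$ defined with $|z|$ in place of $|x|$.

\begin{lem}\label{two}
Let $M_t$, $0<t<T$, be a smooth mean curvature flow whose track, together with $M_0\times\{0\}$, is closed, and let $W_t$ be a weak flow. Let $q$ be a quadratic form, and assume either
\begin{enumerate}
\item[(a)] $q=S$, or
\item[(b)] $W_t=M_t$ is Lagrangian in $\C^n$ and $q(Z)+q(iZ)\le0$ for all $Z$.
\end{enumerate}
Let $a\ge0$. If
\[
q(z-z')+a\psi(z,t)+a\psi(z',t)\ge0\qquad\text{for all }z\in W_t,\ z'\in M_t
\]
holds at $t=0$, then it holds for all $t<T$.
\end{lem}

\begin{proof}
Let $E,E'$ be $n$-planes, Lagrangian in case (b), with orthogonal projections $\Pi_E,\Pi_{E'}$. We first find vectors $e_\alpha\in E$ and $e'_\alpha\in E'$ with
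\begin{equation}\label{couple}
\sum e_\alpha\otimes e_\alpha=\Pi_E,\qquad
\sum e'_\alpha\otimes e'_\alpha=\Pi_{E'},\qquad
\sum q(e_\alpha-e'_\alpha)\le0 .
\end{equation}
In case (a) take orthonormal bases $e_\alpha$ of $E$ and $f_\alpha$ of $SE'$ with $\langle e_\alpha,f_\beta\rangle=c_\alpha\delta_{\alpha\beta}$ and $c_\alpha\ge0$, and put $e'_\alpha=Sf_\alpha$. Write $S=2\Pi-I$, where $\Pi$ is a projection of rank $n$. Then
\[
\sum S(e_\alpha-e'_\alpha)=2\tr\big(\Pi(\Pi_E+\Pi_{SE'})\big)-2\sum(1+c_\alpha)\le0,
\]
because the $n$ largest eigenvalues of $\Pi_E+\Pi_{SE'}$ are the numbers $1+c_\alpha$. In case (b) let $e_\alpha,e'_\alpha$ be the projections of the standard real basis of $\C^n$. The operator $\Pi_E-\Pi_{E'}$ anticommutes with $i$, so the last sum in \eqref{couple} is made of pairs $q(Z)+q(iZ)$.

Suppose that the conclusion fails at a time $t_1$. Put $\tilde\psi=a\psi+\e\hat\psi$. For small $\e>0$ the function
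\[
\Psi=-q(z-z')-\tilde\psi(z,t)-\tilde\psi(z',t)-\e t
\]
attains a positive maximum over $z\in W_t$, $z'\in M_t$, $t\le t_1$. It does so at a point $(z_0,z_0',t_0)$ with $t_0>0$. Let $\phi(z,t)$ be the maximum of $\Psi-\frac\e{4n}|z'-z_0'|^2$ over the points $z'\in M_t$ near $z_0'$. This maximum is nondegenerate at $(z_0,t_0)$, so $\phi$ is smooth nearby. It has a local maximum on $W\cap\{t\le t_0\}$ at $(z_0,t_0)$.

Let $E$ be the plane given by \eqref{weak}, the tangent plane in case (b), and let $E'=T_{z_0'}M_{t_0}$. We bound $D^2\phi(e_\alpha,e_\alpha)$ from below by moving $z'$ along the geodesic with velocity $e'_\alpha$. After summation the mean curvature terms cancel against those in $\p_t\phi$, and
\[
\p_t\phi-\tr_ED^2\phi\le2\sum q(e_\alpha-e_\alpha')-\e+\e/2<0 .
\]
This contradicts \eqref{weak}.
\end{proof}

The next result provides the models for Theorem \ref{codim}. For smooth strict contractions, longtime existence is due to Lubbe \cite{Lu}.

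\begin{prop}\label{lip}
The graph $\Gamma_0$ of a $1$-Lipschitz map $\R^n\to\R^m$ is the initial set of a smooth flow $\Gamma_t$, $t>0$, of entire $1$-Lipschitz graphs with $|A|^2\le C(n,m)/t$. Every weak flow with $W_0\subset\Gamma_0$ has $W_t\subset\Gamma_t$.
\end{prop}

\begin{proof}
Mollify the map. By Lemma \ref{two} with $q=S$ and $a=0$, the resulting flow consists of $1$-Lipschitz graphs as long as its curvature is bounded. To obtain $\Gamma_t$ as a limit it suffices to bound $t|A|^2$ uniformly for such flows. If there is no bound, we rescale at points where $t|A|^2$ is at least half its supremum over the earlier times. In the limit we get a flow $N_t$, $t\le0$, of entire $1$-Lipschitz graphs with bounded curvature, with $0\in N_0$ and $|A|(0,0)=1$.

Let $J\in[1,2^{n/2}]$ be the area element and $\lambda_i\le1$ the singular values of the differential. In frames adapted to the singular value decomposition, Wang's formula \cite{W1} reads
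\[
(\Delta-\p_t)\log J=|A|^2+\sum_{i,j,k}T_{ijk}T_{jik},\qquad T_{ijk}=\lambda_ih^i_{jk},
\]
where $h^i_{jk}$ are the components of $A$. As in \cite{JXY}, we use the symmetry in $j,k$. It gives
\[
0\le\sum(T_{ijk}+T_{jki}+T_{kij})^2=3|T|^2+6\sum T_{ijk}T_{jik},
\]
and hence $(\Delta-\p_t)\log J\ge|A|^2/2$.

Let $\rho$ be the backward heat kernel centred at $(0,0)$. Huisken's monotonicity formula \cite{Hu} with weight $\log J$ shows that $\int_{-\infty}^{0}\int_{N_t}|A|^2\rho<\infty$. So $|t_j|\int_{N_{t_j}}|A|^2\rho\to0$ for some $t_j\to-\infty$. The graphs $|t_j|^{-1/2}N_{t_j}$ stay at bounded distance from $0$, by comparison with shrinking spheres, and their second derivatives tend to zero in $L^2_{loc}$. They therefore subconverge in $W^{1,2}_{loc}$ to a plane, and $\lim\int_{N_{t_j}}\rho\le1$. The monotonicity formula now forces $N_t$ to be self-similar about its smooth point $(0,0)$, hence flat. This is a contradiction.

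Finally, Lemma \ref{two} gives $S(z-z')\ge0$ for $z\in W_t$ and $z'\in\Gamma_t$. Taking $z'$ with the same $x$-coordinate as $z$, we get $z=z'$.
\end{proof}

From now on $\mathcal F$ denotes either the class of $K$-models, or the class of flows congruent to those in Proposition \ref{lip}. The word \emph{admissible} means Lagrangian in the first case and is no restriction in the second.

\begin{lem}\label{class}
The class $\mathcal F$ is invariant under translations and parabolic dilations, and has the following properties.
\begin{enumerate}
\item[(M1)] There is $C_0\ge1$ such that for $\Gamma\in\mathcal F$ the reach of $\Gamma_t$ is at least $\sqrt t/C_0$ and $d_H(\Gamma_t,\Gamma_0)\le C_0\sqrt t$. A sequence in $\mathcal F$ whose initial sets meet a fixed ball subconverges to a member of $\mathcal F$, locally in the Hausdorff sense for $t\ge0$ and smoothly for $t>0$.
\item[(M2)] A member of $\mathcal F$ is determined by its initial set.
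\item[(M3)] There is $0<\e_0<1$ such that, if $\Gamma\in\mathcal F$ and $N_t$, $0<t<T$, is an admissible flow with reach at least $\sqrt t/(2C_0)$ and $d_H(N_t,\Gamma_t)\le\e_0\sqrt t$, then $N_t=\Gamma_t$.
\end{enumerate}
\end{lem}

\begin{proof}
The invariance is clear, and (M1) follows from the derivative bounds and (F2). For the second class, (M2) and (M3) follow from Proposition \ref{lip}, since $\Gamma_t$ is connected. For $K$-models, (M2) is Proposition \ref{frame}. In (M3), if $\e_0$ is small then $N_t$ is an entire graph of slope at most $K+1$ over the base plane of $\Gamma$. By (F3) the two flows have potentials which solve \eqref{PDE} with the same initial value. Their difference is bounded by $n\pi t$ and solves a linear uniformly parabolic equation, so it vanishes.
\end{proof}

\section{Proof of Theorem \ref{main}}

\begin{proof}[Proof of Theorem \ref{main}]
Let $M$ be $(\eta,R)$-modelled on $\mathcal F$, and weakly Lagrangian if $\mathcal F$ is the class of $K$-models. Treating both classes together, we also prove the existence part of Theorem \ref{codim}.

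{\bf Step 1 (local models):} For $p\in M$ and $0<t<\eta R^2$ choose $\Gamma^{p,t}\in\mathcal F$ satisfying \eqref{close} with $r=\sqrt{t/\eta}$. In units of $\sqrt t$, its initial set is $\sqrt\eta$-close to $M$ in a ball of radius $1/\sqrt\eta$. Put
\[
V_t=\bigcup_{p\in M}\Gamma^{p,t}_t\cap B_{2C_0\sqrt t}(p).
\]
Then $d_H(V_t,M)\le2C_0\sqrt t$.

Consider a sequence of such sets $M^j$ with
\begin{equation}\label{seq}
\eta_j\to0,\qquad\eta_jR_j^2>1,\qquad\sup_j\dist(0,M^j)<\infty.
\end{equation}
By (M1), a subsequence converges locally to $\Gamma_0$ for some $\Gamma\in\mathcal F$. If $p_j\in M^j$ is bounded and $1\ge t_j\to t>0$, every limit of the flows $\Gamma^{p_j,t_j}$ has initial set $\Gamma_0$. So (M2) gives
\begin{equation}\label{conv}
\Gamma^{p_j,t_j}\to\Gamma,\qquad\text{and hence}\qquad V^j_{t_j}\to\Gamma_t .
\end{equation}

{\bf Step 2 (gluing):} Fix $0<\tau<\eta R^2$ and rescale so that $\tau=1$. In this step and the next, $o(1)$ denotes a quantity which tends to zero with $\eta$ in every $C^l$ norm, uniformly in $M$ and in the location. By \eqref{conv} and a diagonal argument there is $\rho=\rho(\eta)\le\eta^{-1/4}$, tending to infinity as $\eta\to0$, such that $\Gamma_1^{p,1}$ and $\Gamma_1^{p',1}$ are $o(1)$-close in $B_{20\rho}(p)$ whenever $|p-p'|\le10\rho$. We shall construct an admissible submanifold $N$ within distance $3C_0$ of $M$, with every $\nabla^lA$ bounded, such that
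\begin{equation}\label{approx}
N\text{ is $o(1)$-close to }\Gamma^{p,1}_1\text{ in }B_\rho(p)\text{ for every }p\in M.
\end{equation}

Let $\{p_i\}$ be a maximal $\rho$-separated subset of $M$. On the $\rho$-neighborhood of $M$ take a partition of unity $\chi_i$, with $\chi_i$ supported in $B_{3\rho}(p_i)$ and $|D^l\chi_i|\le C_l\rho^{-l}$. These balls have bounded overlap. Put $\Sigma_i=\Gamma_1^{p_i,1}$, let $\pi_i$ be the nearest point projection onto $\Sigma_i$, and let $d_i(z)=\frac12|z-\pi_iz|^2$. Inside $B_{20\rho}(p_i)$ the submanifold $\Sigma_i$ lies within $2C_0$ of $M$.

For a small fixed $c$, let $U$ be the union of the $c$-neighborhoods of the sets $\Sigma_i\cap B_{3\rho}(p_i)$. The function $d=\sum\chi_id_i$ is smooth on $U$, and $d-d_i=o(1)$ on $U\cap B_{4\rho}(p_i)$. The matrix $D^2d_i$ is the identity on the normal space of $\Sigma_i$ at $\pi_iz$, which contains $Dd_i=z-\pi_iz$, and its other eigenvalues are $O(c)$. Let $\Pi(z)$ be the spectral projection of $D^2d(z)$ for the eigenvalues above $1/2$, and put
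\[
N=\{z\in U:\Pi(z)Dd(z)=0\}.
\]
Then $\Pi$ is $o(1)$-close to the normal projection of $\Sigma_i$, and $\Pi Dd=z-\pi_iz+o(1)$. By the implicit function theorem $N$ is, in each $B_{3\rho}(p_i)$, a normal graph of size $o(1)$ over $\Sigma_i$. It stays a definite distance from $\p U$, so it is properly embedded, and it satisfies \eqref{approx}. For flat models this is the construction of Kleiner and Lott used in \cite{H2}.

{\bf Step 3 (Lagrangian correction):} This step concerns only the $K$-models. We show that $\omega|_N$ has a small primitive.

In the unitary coordinates in which $\Gamma^{p_i,1}$ is the graph of $Du$, the function $\beta^i_t=\frac12x\cdot y-u(x,t)$ is a primitive of $\lambda$ on $\Gamma^{p_i,1}_t$. For $z\in\Gamma_0^{p_i,1}$ and $z'\in\Gamma_t^{p_i,1}$,
\begin{equation}\label{trap}
\begin{split}
\beta^i_t(z')-\beta^i_0(z)-\tfrac12\omega(z,z')
&=\tfrac12(y+y')\cdot(x'-x)-u(x',t)+u(x,0)\\
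&=O(|z-z'|^2+t).
\end{split}
\end{equation}
For $p\in M$ near $p_i$ and $p'\in\Gamma_0^{p_i,1}$ with $|p-p'|\le\sqrt\eta$, consider
\[
e(p,p')=\beta^i_0(p')-\beta(p_i,p)-\tfrac12\omega(p,p').
\]
Add a constant to $u$ so that $e$ vanishes at one pair with $p=p_i$. If two pairs are at distance $O(\sqrt\eta)$, the values of $e$ differ by $O(\eta)$. Indeed, by \eqref{weakLag} and \eqref{trap}, the difference is the symplectic area of the quadrilateral they span, up to $O(\eta)$. By \eqref{close}, any pair with $|p-p_i|\le4\rho$ can be reached from the first one in $O(\rho/\sqrt\eta)$ such steps, following the Lipschitz graph $\Gamma_0^{p_i,1}$. So $|e|\le C\rho\sqrt\eta\le C$ for these pairs.

On $N\cap B_{3\rho}(p_i)$ define $b_i(z)=\beta_1^i(\pi_iz)+\frac12\omega(\pi_iz,z)$. Then
\begin{equation}\label{db}
\lambda-db_i=\tfrac12\omega(z-\pi_iz,\,dz+d\pi_i)=o(1)\quad\text{on }N.
\end{equation}
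If $p\in M$ and $|z-p|\le4C_0$, the bound on $e$ and \eqref{trap} give
\begin{equation}\label{bb}
|b_i(z)-\beta(p_i,p)-\tfrac12\omega(p,z)|\le C .
\end{equation}
For such $z$ put $b=\sum\chi_i\,(b_i-\beta(p_i,p))$. Changing $p$ changes $b$ by a constant, so $db$ is a globally defined closed form on $N$. The form
\[
\gamma=\lambda-db=\sum\chi_i(\lambda-db_i)-\sum(b_i-\beta(p_i,p))\,d\chi_i
\]
satisfies $d\gamma=\omega|_N$. Since $\sum d\chi_i=0$, only the differences of the functions $b_i-\beta(p_i,p)$ enter the last sum. These are bounded, with all their derivatives, by \eqref{db} and \eqref{bb}. As $d\chi_i=O(1/\rho)$, we conclude that $\gamma=o(1)$.

Extend $\gamma$ to an $o(1)$ form on $\C^n$, using the normal projection and a cutoff. Moser's argument for the symplectic forms $\omega-(1-s)d\gamma$ gives a diffeomorphism $F=\mathrm{id}+o(1)$ with $F^*\omega=\omega-d\gamma$. Thus $F(N)$ is Lagrangian and still satisfies \eqref{approx}. We replace $N$ by it.

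{\bf Step 4 (passing through the scales):} Undo the rescaling, and let $N_t$, $t\ge\tau$, be the flow which equals $N$ at time $\tau$. Say that it is \emph{good} at time $t$ if
\begin{equation}\label{good}
\text{the reach of }N_t\text{ is at least }\frac{\sqrt t}{2C_0}
\qquad\text{and}\qquad d_H(N_t,V_t)\le\e_0\sqrt t .
\end{equation}
By \eqref{approx} it is good at time $\tau$ when $\eta$ is small. We claim that for small $\eta$, independently of $M$ and $\tau$, it exists and is good for all $\tau\le t<\eta R^2$.

By (F1), a flow which is good on $[\tau,T]$ continues up to time $(1+c)T$ with reach at least $c\sqrt T$. Suppose the claim fails for a sequence $\eta_j\to0$. After rescaling, we have flows $N^j_t$ which are good on $[\tau_j,T_j]$ but not at time $1$, where $T_j\le1\le(1+c)T_j$ and $\eta_jR_j^2>1$. Translate so that the failure occurs at the origin. That is, either \eqref{reach} fails for $N^j_1$ with $z=0$ and $r=1/(2C_0)$, or the origin lies in one of the sets $N^j_1$, $V^j_1$ at distance more than $\e_0$ from the other. Then \eqref{seq} holds. Pass to a subsequence along which \eqref{conv} holds, $\tau_j\to\tau_\infty$, $T_j\to T_\infty$, and the flows converge smoothly to a flow $N^\infty_t$.

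If $\tau_\infty>0$, the convergence is smooth up to the initial time by (F1), and $N^\infty_{\tau_\infty}=\Gamma_{\tau_\infty}$ by \eqref{approx} and \eqref{conv}. If $\tau_\infty=0$, then \eqref{good} and \eqref{conv} show that (M3) applies, so $N_t^\infty=\Gamma_t$ for $t<T_\infty$. In both cases the uniqueness in (F1) gives $N_1^\infty=\Gamma_1$. Thus $N^j_1\to\Gamma_1$ smoothly and $V_1^j\to\Gamma_1$. Since $\Gamma_1$ has reach at least $1/C_0$, neither kind of failure is possible for large $j$. The claim is proved.

Now fix $\eta$ and let $\tau\to0$. By (F2), a subsequence of the flows converges to an admissible flow $M_t$ which is good for all $0<t<\eta R^2$. Then (i) and (iii) follow from \eqref{good}, and (ii) from (F2).
\end{proof}

\begin{rem}\label{limit}
Along a sequence as in \eqref{seq} and \eqref{conv}, the flows $M^j_t$ just constructed converge smoothly to $\Gamma_t$ for $0<t\le1$. This follows from \eqref{good} and (M3).
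\end{rem}

\section{Proofs of Theorem \ref{zyg} and Theorem \ref{codim}}

\begin{proof}[Proof of Theorem \ref{zyg}]
Let $L$ be the graph of $Du_0$. All constants in this proof depend only on $n$.

{\bf Step 1 (models):} The mollifier is even, and its second derivatives are even and have integral zero. So \eqref{zygcond} gives $|Dw-Dw_r|\le\eta r$ and $|D^3w_r|\le C\eta/r$. With $P=D^2w_r(x_0)$ it follows that, for all $x$,
\begin{equation}\label{taylor}
|Dw(x)-Dw_r(x_0)-P(x-x_0)|\le C\eta\Big(r+\frac{|x-x_0|^2}r\Big).
\end{equation}
Over $B_r(x_0)$ the set $L$ is therefore $C\eta r$-close to the graph $\Gamma_0$ of the map $Dv(x)+Dw_r(x_0)+P(x-x_0)$. Every difference $Z=\xi+i\zeta$ of two points of $\Gamma_0$ satisfies
\[
q(Z):=|\xi|^2-|\zeta-P\xi|^2\ge0 .
\]
Diagonalize $P$. Then $q$ is a sum of binary forms $\xi_l^2-(\zeta_l-p_l\xi_l)^2$, each with determinant $-1$ and trace $-p_l^2$. Their eigenvalues are $\mu_l$ and $-1/\mu_l$ with $0<\mu_l\le1$. After a rotation of each complex coordinate we thus have $q\le S$. In the new coordinates $\Gamma_0$ is a $1$-Lipschitz Lagrangian graph, and it is entire by invariance of domain. By the theorem of \cite{CCY} quoted in \S1, it is the initial set of a $K$-model with $K=K(n)$. So $L$ is $(C\eta,\infty)$-modelled on the $K$-models, and also on $1$-Lipschitz graphs.

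Let $\beta(z,z')$ be the increment of $\frac12x\cdot y-u_0(x)$. As in \eqref{trap},
\[
\beta(z,z')-\tfrac12\omega(z,z')=\tfrac12(y+y')\cdot(x'-x)-u_0(x')+u_0(x).
\]
The right side is linear in $u_0$ and vanishes for quadratic polynomials. By \eqref{taylor} with $r=|x-x'|$, its absolute value is at most $C|x-x'|^2$. Hence $L$ is weakly Lagrangian, and Theorem \ref{main} gives a Lagrangian flow $L_t$, $0<t<\infty$.

{\bf Step 2 (the flow is graphical):} Fix a point $z_0$ of the flow. By scaling and translating we may assume that $z_0\in L_1$, that its $x$-coordinate is $0$, and that $Dv(0)+Dw_1(0)=0$. Put $P=D^2w_1(0)$ and $\ell(z)=y-Px$, and define $q$ as above. By \eqref{taylor} we have, on $L$,
\begin{equation}\label{persist}
|\ell|^2\le C\psi,\qquad q(z-z')\ge-C\eta\,(\psi(z,t)+\psi(z',t))
\end{equation}
with $t=0$. The first inequality persists on $L_t$ by the maximum principle applied to $|\ell|^2-C\psi-\e\hat\psi$, since $|\ell|^2$ is convex. The second persists by Lemma \ref{two}(b), since
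\[
q(Z)+q(iZ)=-|P\xi|^2-|P\zeta|^2\le0 .
\]

The components of $\ell$ solve the heat equation on $L_t$, whose geometry is uniformly bounded for $1/2\le t\le1$. Linear interior estimates and \eqref{persist} give $|\nabla^2\ell|\le C$ on $L_1\cap B_2(z_0)$. The point is that $C$ does not depend on $P$. Let $\xi+i\zeta$ be a unit tangent vector at a point of $L_1\cap B_1(z_0)$. Apply \eqref{persist} to the ends of the geodesic of length $h=\eta^{1/4}$ with this initial velocity. We get
\begin{equation}\label{cone}
|\zeta-P\xi|\le|\xi|+Ch+C\sqrt\eta/h\le|\xi|+C\eta^{1/4}.
\end{equation}
For small $\eta$ this excludes $\xi=0$.

Suppose $z_1\in L_1$ also lies over $x=0$. By \eqref{persist}, $s=|z_1-z_0|\le C\sqrt\eta$. By the bound on the reach, the two points are joined by a geodesic of length at most $2s$. Along it $|\xi|\le Cs$, because $\xi$ has mean zero and bounded derivative. Integrating \eqref{cone} gives $s=|\ell(z_1)-\ell(z_0)|\le C\eta^{1/4}s$, so $s=0$.

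The projection $L_t\to\R^n$ is thus an injective local diffeomorphism. It is proper by \eqref{persist}, so $L_t$ is an entire graph. By (F3) it is the graph of $Du(\cdot,t)$ for a solution $u$ of the equation. The first inequality in \eqref{persist} gives (iii), and so $u(\cdot,0)=u_0$ after a constant is added. Inequality \eqref{cone} gives (i), and (ii) is part of Theorem \ref{main}. Uniqueness follows from the theorem of Chen and Pang \cite{CP} that continuous viscosity solutions of \eqref{PDE} are determined by their initial values, with no growth condition.
\end{proof}

For Theorem \ref{codim} we need to know that the curvature of a $1$-Lipschitz graph vanishes in the directions where $S$ degenerates. On such a graph $S\ge0$ on the tangent spaces and $S\le0$ on the normal spaces.

\begin{lem}\label{null}
There is a function $\e(\delta)>0$, depending only on $n,m$ and tending to $0$ with $\delta$, with the following property. Let $\Gamma_t$ be as in Proposition \ref{lip}. If $e,e'$ are unit tangent vectors and $\nu$ is a unit normal vector at a point of $\Gamma_t$, and if $S(e),S(e'),-S(\nu)\le\sqrt\delta$, then $t\langle A(e,e'),\nu\rangle^2\le\e(\delta)$.
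\end{lem}

\begin{proof}
By scaling and compactness it suffices to show $\langle A(e,e'),\nu\rangle=0$ when $S(e)=S(e')=S(\nu)=0$. Let $E_0$ be the kernel of the nonnegative form $S|_{T\Gamma_t}$ at the given point; it contains $e$ and $e'$. Since $S\le0$ on the normal space and $S(\nu)=0$, the vector $S\nu$ is tangent, and it also lies in $E_0$. The covariant derivative of a nonnegative symmetric tensor vanishes on pairs of vectors in its kernel. So
\[
S(A(a,b),c)+S(b,A(a,c))=0\qquad\text{for }a,b,c\in E_0 .
\]
The trilinear form $S(A(a,b),c)$ on $E_0$ is therefore symmetric in $a,b$ and antisymmetric in $b,c$, hence zero. Take $(a,b,c)=(e,e',S\nu)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{codim}]
The flow $M_t$ was constructed in \S3. Let $W_t$ be a weak flow with $W_0\subset M$, and put
\[
d_*=\sup\{t^{-1/2}\dist(z,M_t):z\in W_t,\ 0<t<\eta R^2\}.
\]
Testing \eqref{weak} with $-|z-z_0|^2-(2n+1)t$ shows that $W_t$ lies within $\sqrt{(2n+1)(t-s)}$ of $W_s$ for $s<t$. So $d_*\le C$. With this bound, the usual argument with strict maxima shows that a local Hausdorff limit of weak flows is a weak flow, whose initial set lies in the limit of the initial sets.

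Suppose $d_*>0$ for a sequence of examples with $\eta_j\to0$. We omit the index $j$. Rescale and translate so that $0\in W_1$ and $\dist(0,M_1)\ge d_*/2$. Then \eqref{seq} holds, and by Remark \ref{limit} a subsequence of the flows $M_t$ converges smoothly to a model $\Gamma_t$. Choose coordinates in which $\Gamma_t$ is a $1$-Lipschitz graph. By Proposition \ref{lip} any limit of the weak flows lies in $\Gamma_t$. Hence $d_*\to0$.

We shall fix a small $\delta=\delta(n,m)$, and then $t_0\in(0,1)$ and $\rho$ depending on $\delta$. We work in $\overline B_\rho\times[t_0,1]$ with $j$ large. There $S\ge-\delta/2$ on unit tangent vectors of $M_t$, $S\le\delta/2$ on unit normal vectors, and Lemma \ref{null} holds for $M_t$ with $2\e(\delta)$ in place of $\e(\delta)$.

{\bf Step 1 (a barrier):} Put $\tilde S=S+\delta I$, which is positive definite on the tangent spaces of $M_t$. For $z$ close to $M_t$, the function $z'\mapsto-\tilde S(z-z')$ on $M_t$ has a unique critical point near $z$, a nondegenerate maximum. Let $\phi(z,t)$ be its value. Since $d_*\to0$, the function $\phi$ is defined and smooth near the points of $W$. At the maximum point $z'$ the vector $\nu=-\tilde S(z-z')$, with $\tilde S$ now acting as a matrix, is normal to $T=T_{z'}M_t$. As $\tilde S^{-1}=(S-\delta I)/(1-\delta^2)$, we have
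\begin{equation}\label{phi}
\phi=\frac{\delta|\nu|^2-S(\nu)}{1-\delta^2}\ge\frac\delta2|\nu|^2,\qquad
\frac12\dist(z,M_t)^2\le\phi\le\frac4\delta\dist(z,M_t)^2 .
\end{equation}
For the lower bound by the distance, compare with the point of $M_t$ which has the same $x$-coordinate as $z$. For the upper bound use $\phi=\langle\nu,z-z'\rangle\le|\nu|\dist(z,M_t)+O(|\nu|^3)$. Here and below the constants in $O(\cdot)$ may depend on $\delta$ and $t_0$, but not on $j$.

{\bf Claim:} At the points of $W$, $\p_t\phi-\tr_ED^2\phi\le\phi/(2t)$ for every $n$-plane $E$.

Let $B=\langle A,\nu\rangle$ and $Q=\frac12D^2\phi$. Differentiating the maximum gives
\[
\tfrac12\p_t\phi=-\tr B,\qquad Q(a)=\max_{b\in T}\big[-\tilde S(a-b)-B(b,b)\big].
\]
For $B=0$ the form $Q$ vanishes on $T$ and is at least $\frac12\dist(a,T)^2$. In general, therefore, its $n$ smallest eigenvalues $\mu_k$ are $O(|\nu|)$, with orthonormal eigenvectors $a_k$ within $O(|\nu|)$ of $T$. The maximizing vector $b$ satisfies $\tilde S(a-b,\cdot)=B(b,\cdot)$ on $T$, and $Q(a,\cdot)=-\tilde S(a-b,\cdot)$. For $a=a_k$ it is thus $b_k=a_k+\mu_k\tilde S^{-1}a_k$. With $G_{kl}=\langle\tilde S^{-1}a_k,a_l\rangle$ we get
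\begin{align*}
B(b_k,b_l)&=-\mu_k\delta_{kl}-\mu_k\mu_lG_{kl},\\
\langle b_k,b_l\rangle&=\delta_{kl}+(\mu_k+\mu_l)G_{kl}+O(|\nu|^2).
\end{align*}
Hence $\tr B=-\sum\mu_k+\sum\mu_k^2G_{kk}+O(|\nu|^3)$. Up to $O(|\nu|^3)$, the second sum is the trace of $B^2$ against the restriction of $\tilde S^{-1}$ to $T$. Also $\tr_EQ\ge\sum\mu_k$. In an orthonormal basis of $T$ in which $S|_T$ is diagonal with entries $s_k$, this yields
\begin{equation}\label{source}
\tfrac12(\p_t\phi-\tr_ED^2\phi)\le\frac1{1-\delta^2}\sum_{k,l}\Big(\delta-\frac{s_k+s_l}2\Big)B_{kl}^2+O(|\nu|^3).
\end{equation}

Since $s_k\ge-\delta/2$, a term of the sum can be positive only if $s_k,s_l\le3\delta\le\sqrt\delta$, and it is then at most $2\delta B_{kl}^2$. If $-S(\nu)\le\sqrt\delta|\nu|^2$, then Lemma \ref{null} and \eqref{phi} give $\delta B_{kl}^2\le4\e(\delta)\phi/t$. Otherwise $\phi\ge\sqrt\delta|\nu|^2$, and the bound $|A|^2\le C/t$ gives $\delta B_{kl}^2\le C\sqrt\delta\,\phi/t$. Fix $\delta$ so small that the first term on the right of \eqref{source} is at most $\phi/(8t)$. The error term is $O(d_*)\phi$, and the claim follows for large $j$.

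{\bf Step 2 (contraction):} Consider
\[
\Psi=t^{-1/2}\phi-\frac{d_*^2}{100n}\,(|z|^2+3nt).
\]
By the claim, $\p_t\Psi<\tr_ED^2\Psi$ on $W$ for every $E$. So by \eqref{weak} the maximum of $\Psi$ over $W\cap(\overline B_\rho\times[t_0,1])$ is attained where $t=t_0$ or $|z|=\rho$. On $W$ we have $t^{-1/2}\phi\le4d_*^2\sqrt t/\delta$ by \eqref{phi}. Choose $\sqrt{t_0}=\delta/400$ and $\rho^2=400n/\delta$. Then the maximum is at most $d_*^2/100$. On the other hand,
\[
\Psi(0,1)\ge\frac{d_*^2}8-\frac{3d_*^2}{100}>\frac{d_*^2}{100}.
\]
This contradiction shows that $d_*=0$ when $\eta$ is small, that is, $W_t\subset M_t$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} L. Ambrosio and H. M. Soner, \emph{Level set approach to mean curvature flow in arbitrary codimension}, J. Differential Geom. \textbf{43} (1996), 693--737.

\bibitem{Ch} K.-C. Chang, \emph{Infinite dimensional Morse theory and multiple solution problems}, Birkh\"auser, Boston, 1993.

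\bibitem{CCH} A. Chau, J. Chen and W. He, \emph{Lagrangian mean curvature flow for entire Lipschitz graphs}, Calc. Var. Partial Differential Equations \textbf{44} (2012), 199--220.

\bibitem{CCY} A. Chau, J. Chen and Y. Yuan, \emph{Lagrangian mean curvature flow for entire Lipschitz graphs II}, Math. Ann. \textbf{357} (2013), 165--183.

\bibitem{CY} B.-L. Chen and L. Yin, \emph{Uniqueness and pseudolocality theorems of the mean curvature flow}, Comm. Anal. Geom. \textbf{15} (2007), 435--490.

\bibitem{CP} J. Chen and C. Pang, \emph{Uniqueness of unbounded solutions of the Lagrangian mean curvature flow equation for graphs}, C. R. Math. Acad. Sci. Paris \textbf{347} (2009), 1031--1034.

\bibitem{H1} O. Hershkovits, \emph{Mean curvature flow of Reifenberg sets}, Geom. Topol. \textbf{21} (2017), 441--484.

\bibitem{H2} O. Hershkovits, \emph{Mean curvature flow of arbitrary co-dimensional Reifenberg sets}, Calc. Var. Partial Differential Equations \textbf{57} (2018); arXiv:1508.03234.

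\bibitem{Hu} G. Huisken, \emph{Asymptotic behavior for singularities of the mean curvature flow}, J. Differential Geom. \textbf{31} (1990), 285--299.

\bibitem{JXY} J. Jost, Y. L. Xin and L. Yang, \emph{The Gauss image of entire graphs of higher codimension and Bernstein type theorems}, Calc. Var. Partial Differential Equations \textbf{47} (2013), 711--737.

\bibitem{KL} H. Koch and T. Lamm, \emph{Geometric flows with rough initial data}, Asian J. Math. \textbf{16} (2012), 209--235.

\bibitem{LW} T.-K. Lee and M.-T. Wang, \emph{Almost isoclinic Lagrangian mean curvature flow}, arXiv:2611.36660.

\bibitem{LS} J. D. Lotay and F. Schulze, \emph{Consequences of strong stability of minimal submanifolds}, Int. Math. Res. Not. (2020); arXiv:1802.03941.

\bibitem{Lu} F. Lubbe, \emph{Mean curvature flow of contractions between Euclidean spaces}, Calc. Var. Partial Differential Equations \textbf{55} (2016).

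\bibitem{Sm} K. Smoczyk, \emph{A canonical way to deform a Lagrangian submanifold}, arXiv:dg-ga/9605005.

\bibitem{TY} R. P. Thomas and S.-T. Yau, \emph{Special Lagrangians, stable bundles and mean curvature flow}, Comm. Anal. Geom. \textbf{10} (2002), 1075--1113.

\bibitem{TTW} C.-J. Tsai, M.-P. Tsui and M.-T. Wang, \emph{Entire solutions of two-convex Lagrangian mean curvature flows}, arXiv:2309.09432.

\bibitem{V} C. Viterbo, \emph{Symplectic topology as the geometry of generating functions}, Math. Ann. \textbf{292} (1992), 685--710.

\bibitem{W1} M.-T. Wang, \emph{Long-time existence and convergence of graphic mean curvature flow in arbitrary codimension}, Invent. Math. \textbf{148} (2002), 525--543.

\bibitem{W2} M.-T. Wang, \emph{The mean curvature flow smoothes Lipschitz submanifolds}, Comm. Anal. Geom. \textbf{12} (2004), 581--599.

\end{thebibliography}

\end{document}
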